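# Causal Spacetime Meshing with Moving Boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Shock waves, growing cracks, burning surfaces and moving machinery lead to hyperbolic partial differential equations on domains whose shape, and sometimes whose topology, changes with time. A spacetime discontinuous Galerkin (SDG) method solves such an equation in linear time if its mesh is *causal*, that is, if the mesh splits into small patches that can be solved one after another. Provably good algorithms for causal meshes have required a fixed space domain.

We prove that causality costs only a constant factor. Every simplicial spacetime mesh with bounded Courant numbers, vertex degrees and grading has a causal subdivision with bounded patches. The number and the shape of the elements change only by constant factors.

We then give an advancing front algorithm that tracks moving boundaries and interfaces in every dimension, through arbitrary changes of topology. It succeeds whenever the input has any well-shaped conforming mesh. Its elements have bounded aspect ratio, and their number is within a constant factor of that of every such mesh, causal or not. The algorithm learns the motion only a short time ahead of the front. The results extend to curved boundaries and to refinement demanded by an *a posteriori* error indicator. This solves the boundary tracking problem posed by Thite in 2005.

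## 1 Introduction

In this paper, we study spacetime meshing when the boundaries of the domain move. We give an algorithm for this problem and prove bounds on the size and quality of its output.

### 1.1 Background

An SDG method uses a separate polynomial on each element of a spacetime mesh. On a general mesh, all the unknowns are coupled. If every wave crosses a facet in the same direction, however, then no information passes back across that facet. When such facets cut the mesh into small ordered groups, the computation becomes a sequence of problems of constant size.

The Tent Pitcher algorithm [ÜS02, EGSÜ05] builds these groups by lifting the vertices of a space mesh one at a time. A moving boundary distorts the space mesh, which must then be repaired. Each repair has to keep the front causal and leave room for further progress, and no rule is known that always does so. Thite [Thi05, Chapters 7 and 8] proposed heuristics and asked for a provably correct algorithm, even for a restricted class of motions. He also asked about arbitrary piecewise linear constraints, changes of topology, and higher dimensions.

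We use no space mesh. We first mesh the geometry just ahead of the front without regard to causality, and then cut that mesh along causal surfaces.

### 1.2 Terminology and notation

Spacetime is $\mathbb R^n$, where $n=d+1\ge2$, and $t$ is the time coordinate. The *elements* of a triangulation are its $n$-simplices. The *duration* $\tau_K$ of an element $K$ is the length of the interval $t(K)$. The *star* of a vertex $v$ is the union of the elements containing $v$. The *hat function* $\lambda_v$ is the piecewise linear function equal to $1$ at $v$ and to $0$ at all other vertices. The *aspect ratio* of a simplex is its diameter divided by its inradius.

Each point $z$ has a *cone of influence* $\mathcal C(z)$, a nonempty set of vectors $w$ with $t(w)>0$. We assume no continuity in $z$.

**Definition (Causal mesh).** A facet $f$ of an element, with outward conormal $\xi$, is an *outflow facet* if $\xi(w)>0$ for all $z\in f$ and $w\in\mathcal C(z)$. A triangulation is *causal* if its elements are partitioned into a sequence of *patches* so that every facet shared by two patches is an outflow facet of the earlier one.

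The input to the tracking problem has three further parts.

1. **Geometry.** Each point $z$ has a label $\chi(z)$, which names the material, interface, edge or corner containing it. A triangulation *conforms* if $\chi$ is constant on the relative interior of every face. We mesh a box $X$ that is known in advance and is a union of label classes. The physical domain is any union of label classes in $X$. Boundaries may move at any speed, merge, split, appear or vanish.

2. **Size.** A function $h:\mathbb R^n\to(0,\infty)$ bounds the diameters of elements.

3. **Shape.** Each point $z$ has an inner product norm $|\cdot|_z$ in which lengths and aspect ratios are measured. Write $B(z,r)=\{y:|y-z|_z\le r\}$ and $\mu(z)=\max\{t(w):|w|_z\le1\}$.

Fix a parameter $A\ge1$. The norms must be adapted to the cones:
$$\mu(z)\,|w|_z\le A\,t(w)\qquad\text{for all } w\in\mathcal C(z).\tag{1}$$
For example, if $c(z)$ is an upper bound on the wavespeed, then $|w|_z^2=|w_{\rm space}|^2+c(z)^2t(w)^2$ satisfies (1) with $A=\sqrt2$. Other norms describe anisotropic media and supersonic flows.

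### 1.3 Meshing objectives

We compare our output with meshes that know the whole input in advance and need not be causal.

**Definition (Reference mesh).** A *reference mesh* is a locally finite conforming triangulation of $\mathbb R^n$ such that, for every element $K$ and all $y,y'\in K$,

- (a) in the norm at $y$, the element $K$ has aspect ratio at most $A$ and diameter at most $h(y)$;
- (b) $|w|_{y'}\le e^{A\,d_K(y,y')}|w|_y$ for all $w$, where $d_K$ is the $\ell^1$ distance between barycentric coordinates.

Condition (b) is vacuous for a constant norm. In that case every finite polyhedral input with $h$ bounded below has a reference mesh for some $A$: triangulate a large cube finely and reflect it in its facets.

The motion may depend on the solution, so the algorithm reads its input through local *probes*, defined in Section 3. A probe at $y$ reports the local feature size $\operatorname{lfs}(y)$ and a nearby point about which the geometry is a cone. The answer depends only on the input in $B(y,10\operatorname{lfs}(y))$. In the example above, $\mu(y)\operatorname{lfs}(y)$ is the time needed to cross one feature at speed $c(y)$. We allow the algorithm to look ahead by a time of this order. Some lookahead is necessary, because no well-shaped element fits between a finished facet and an interface that appears immediately above it.

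### 1.4 Summary of results

Our first result uses no norm. The *Courant number* of an element $K$ is the least $\Gamma$ such that $\tau_K|d\lambda(w)|\le\Gamma\,t(w)$ for every barycentric coordinate $\lambda$ of $K$, every $z\in K$ and every $w\in\mathcal C(z)$. For $\Gamma\ge2$, a finite triangulation is *$\Gamma$-regular* if all Courant numbers are at most $\Gamma$, each vertex lies in at most $\Gamma$ elements, and elements that share a vertex have durations within a factor $\Gamma$.

**Theorem 1.** *Every $\Gamma$-regular triangulation has a causal simplicial subdivision with the following properties.*

1. *Each element $K$ is divided into at most $\Gamma^{O(1)}$ simplices, each of volume at least $\Gamma^{-O(1)}\operatorname{vol}K$.*
2. *Each patch lies in the star of one original vertex, and so has at most $\Gamma^{O(1)}$ simplices.*

*The exponents depend only on $n$.*

If wavespeeds are at most $1$, then every mesh of a manifold with boundary whose Euclidean aspect ratios are bounded is $O(1)$-regular. Thus the output of any quality mesh generator can be made causal.

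**Theorem 2.** *For every $d$ and $A$ there are a constant $C$ and an algorithm with the following behavior. Given an input that satisfies (1) and has a reference mesh, it outputs a causal triangulation of $X$, patch by patch in causal order, such that:*

1. *the triangulation conforms to the labels;*
2. *in the norm at each of its points $z$, every element has aspect ratio at most $C$ and diameter at most $h(z)$;*
3. *every patch has at most $C$ elements;*
4. *each element of every reference mesh meets at most $C$ output elements;*
5. *the algorithm makes at most $C$ probes per element, and it probes $y$ only after meshing all of $X$ up to time $t(y)-\mu(y)\operatorname{lfs}(y)$.*

By parts 1 and 4, the number of elements in the physical domain is at most $C$ times the number that any reference mesh uses there. The constant does not depend on the length of the simulation, the total deformation, the number of topological events, or the ratio between the largest and smallest wavespeeds. Section 5 extends Theorem 2 to curved boundaries (Theorem 3) and to a solver that rejects patches (Theorem 4).

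Our definition of causality constrains the boundaries of patches, as in [EGSÜ05]. Thite also asks that every *element* have an outflow facet. This is impossible for general motions. Suppose a bubble shrinks to a point $q$ more slowly than the wavespeed, and consider an element of the bubble with vertex $q$. Every facet through $q$ contains an edge along which influence travels, and those edges enter the element through the remaining facet. So the element has no outflow facet.

### 1.5 Previous work

Üngör and Sheffer [ÜS02] introduced Tent Pitcher, and Erickson, Guoy, Sullivan and Üngör [EGSÜ05] extended it to arbitrary fixed space meshes. Abedi et al. [ACE+04] added refinement and coarsening in 2D×Time. Thite [Thi05, Thi09] treated changing wavespeeds, and Mont [Mon11] studied adaptivity in 3D×Time. For moving boundaries, Thite's analysis is limited to special cases such as 1D×Time. Causal meshes have been used to follow cracks in practice [AH18], but we know of no general guarantee of progress, quality or size. Spacetime meshes for moving geometry without the causality requirement are studied in [Beh08, Cap26].

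Bern, Eppstein and Gilbert [BEG94], Ruppert [Rup95], and Mitchell and Vavasis [MV00] gave size-optimal algorithms for Euclidean domains known in advance. The last of these works in every dimension and can be combined with Theorem 1 when the motion is prescribed.

We borrow several ideas. Raising a front by a multiple of a hat function comes from Tent Pitcher. Proving optimality through local feature size follows Ruppert. Weights were used to remove slivers by Cheng et al. [CDE+00] and to protect features by Cheng, Dey and Ramos [CDR10]. Making the Delaunay triangulations of nearby metrics agree is the method of Boissonnat et al. [BWY15, BDG18]. Section 3 combines these Delaunay techniques in a form that can be run locally and in any order. The recursion in Section 5.2 resembles the spacetime cuts of Frigo and Strumpen [FS05].

## 2 Making a spacetime mesh causal

In this section, we prove Theorem 1. Hidden constants depend only on $n$.

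### 2.1 Problem statement

We are given a $\Gamma$-regular triangulation. It may have no outflow facets at all. We must cut it into small ordered patches without creating thin pieces.

**Our solution.** We pitch tents with the hat functions of the *spacetime* mesh. For a vertex $v$ and a time $a$, the tent is roughly the region $t\le a+\kappa_v\lambda_v$, where the height $\kappa_v$ is small enough to make its roof causal. Each point is assigned to the earliest tent that contains it. We round all times and heights to dyadic numbers. The pieces are then rational polytopes with small denominators, and such polytopes cannot be thin.

### 2.2 Tents

Let $m$ be the least power of two with $m\ge2(n+1)$. For each vertex $v$, let $\kappa_v$ be the largest integer power of two such that $\kappa_v\le\tau_K/(4\Gamma)$ for all elements $K$ containing $v$. Put $\omega_v=\kappa_v/m$.

Let $\tilde t$ be the piecewise linear function whose value at each vertex $v$ is $t(v)$ rounded down to a multiple of $\omega_v$. Define
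$$\varphi_v=\tilde t-\kappa_v\lambda_v .$$
For a face $\sigma$ of any dimension, let $e_\sigma$ be the least $\omega_u$ over all vertices $u$ of all elements containing $\sigma$. If $\sigma\subset\sigma'$, then $e_\sigma$ divides $e_{\sigma'}$. Regularity gives
$$\tau_K/(8m\Gamma^3)\le e_\sigma\le e_K\le\tau_K\qquad\text{for every face $\sigma$ of an element $K$.}\tag{2}$$

**Lemma 2.1.** *On every element $K$ and for every vertex $v$, we have $d\varphi_v(w)>0$ for all $z\in K$ and $w\in\mathcal C(z)$.*

*Proof.* On $K$, we have $\varphi_v=t-\sum_{u\in K}r_u\lambda_u-\kappa_v\lambda_v$, where the rounding errors satisfy $0\le r_u<\kappa_u/m$. The last term vanishes if $v\notin K$. The Courant bound gives $\kappa_u|d\lambda_u(w)|\le t(w)/4$ for each vertex $u$ of $K$. Hence $d\varphi_v(w)\ge(1-\frac18-\frac14)\,t(w)>0$. ∎

Fix a total order on the vertices. Let $a_v(z)$ be $\varphi_v(z)$ rounded up to a multiple of $\omega_v$. The *key* of $z$ is the lexicographically least pair $(a_v(z),v)$ over all vertices $v$.

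**Lemma 2.2.** *If a point $z$ of an element $K$ has key $(a,v)$, then $\lambda_v(z)>0$ and $a+e_K\le\tilde t(z)\le a+\kappa_v$.*

*Proof.* Some vertex $u$ of $K$ has $\lambda_u(z)\ge1/(n+1)$, so that $\kappa_u\lambda_u(z)\ge2\omega_u$. Therefore
$$a\le a_u(z)<\varphi_u(z)+\omega_u\le\tilde t(z)-\omega_u\le \tilde t(z)-e_K .$$
On the other hand, $\tilde t(z)-\kappa_v\lambda_v(z)=\varphi_v(z)\le a$. Both claims follow. ∎

### 2.3 Triangulating the tents

The *grid of spacing $e$* on a face $\sigma$ is the partition of its relative interior by the hyperplanes $\tilde t\in e\mathbb Z$ and $\varphi_u\in e\mathbb Z$, for the vertices $u$ of $\sigma$. Its *cells* are relatively open convex polytopes of various dimensions. For each $k$-dimensional cell, choose $k+1$ affinely independent vertices of its closure and call their centroid the *center* of the cell.

> **Input:** A $\Gamma$-regular triangulation.
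> **Output:** A causal subdivision.
>
> 1. On every face $\sigma$, form the grid of spacing $e_\sigma$.
> 2. In order of increasing dimension, triangulate each cell by joining its center to the triangulation of its boundary.
> 3. Group the resulting $n$-simplices into patches by the key of their interior points, and order the patches by key.

To see that step 2 makes sense, let $\sigma\subset\sigma'$. On $\sigma$, we have $\varphi_u=\tilde t$ for every $u\notin\sigma$. Since $e_\sigma$ divides $e_{\sigma'}$, every cut made in $\sigma'$ is also made in $\sigma$. So the boundary of each cell is a union of cells, and step 2 produces a simplicial complex.

For step 3, Lemma 2.2 shows that the key of a point of $K$ is determined by the functions $a_v$ with $v\in K$. These are constant on each cell of $K$, because $e_K$ divides $\omega_v$.

**Lemma 2.3.** *The subdivision is causal.*

*Proof.* Let simplices $\Delta$ and $\Delta'$ share a facet $f$, and suppose that the key $(a,v)$ of $\Delta$ is less than the key of $\Delta'$. Inside $\Delta$, we have $\varphi_v\le a$. Inside $\Delta'$, we have $(a_v(z),v)>(a,v)$. Since $a$ is a multiple of $\omega_v$, this means that $\varphi_v>a$ there. By continuity, $\varphi_v=a$ on $f$. So the differential of $\varphi_v$ on $\Delta$ is an outward conormal of $f$, and Lemma 2.1 shows that $f$ is an outflow facet. ∎

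### 2.4 Element quality

**Lemma 2.4.** *Let $K$ be an element and let $j\ge0$ be an integer. Let $\Delta$ be an $n$-simplex whose vertices are centers of cells in faces of $K$, in grids whose spacings are multiples of $2^{-j}e_K$. Then $\operatorname{vol}\Delta\ge\Gamma^{-O(1)}\,2^{-jn}\operatorname{vol}K$.*

*Proof.* Use the coordinates $x_u=2^j\lambda_u$ on $K$, so that $\sum_ux_u=2^j$. Let $\varphi$ be $\tilde t$ or one of the $\varphi_v$. The numbers $\varphi(u)/e_K$, for the vertices $u$ of $K$, are integers. By (2), they differ from each other by at most $\Gamma^{O(1)}$. A cut $\varphi=b$ has the equation
$$\sum_u x_u\,\varphi(u)/e_K=2^jb/e_K\in\mathbb Z .$$
After subtracting an integer multiple of the equation $\sum_ux_u=2^j$, it has integer coefficients of size $\Gamma^{O(1)}$ and an integer right side. The equations $x_u=0$ and $\sum_u x_u=2^j$ have the same form.

Each vertex of a cell is the unique solution of $n+1$ such equations. By Cramer's rule, its coordinates have a common denominator $\Gamma^{O(1)}$. The same then holds for centers. Measured in $n$ of the coordinates $x_u$, the volume of $\Delta$ is a positive rational with denominator $\Gamma^{O(1)}$, while $K$ has volume $2^{jn}/n!$. ∎

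*Proof of Theorem 1.* The subdivision is causal by Lemma 2.3. By (2), Lemma 2.4 applies to every simplex in $K$ with $2^j=\Gamma^{O(1)}$. This bounds the volumes of the simplices, and hence their number. By Lemma 2.2, the patch with key $(a,v)$ lies in the star of $v$. ∎

### Section summary

The construction only subdivides, so it preserves every boundary and interface of the given mesh. It is also local. Call two elements *adjacent* if they intersect. The subdivision of an element and its keys depend only on elements at most two adjacency steps away.

## 3 Conforming to moving boundaries

In this section, we construct the mesh to which Theorem 1 will be applied. We call it the *base mesh*. From now on, hidden constants depend only on $n$ and $A$.

### 3.1 Problem statement

The base mesh must conform, have bounded aspect ratio, and be nearly as coarse as every reference mesh. We must also be able to finish any part of it using only nearby input.

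**Our solution.** We cover spacetime by balls in which the geometry is a cone about the center, and take the weighted Delaunay triangulation of the centers. The cone property forces this triangulation to conform. Each weight is chosen to avoid finitely many bad values. This excludes slivers and makes the triangulation insensitive to small changes of norm.

### 3.2 Local feature size

Let $\alpha>0$ be a constant, to be fixed in Lemma 3.2. A *site for $y$ at scale $s$* is a point $p$ with a *radius* $\rho\in[\alpha s,s]$ such that $|p-y|_y\le\rho/4$ and
$$\chi(p+\theta w)=\chi(p+w)\qquad\text{whenever } |w|_y\le4\rho \text{ and } 0<\theta\le1.\tag{3}$$

**Definition (Local feature size).** The ball $B(z,r)$ is *resolved* if, for all $y,y'\in B(z,r)$,

- (R1) $|w|_{y'}\le(1+|y-y'|_z/r)\,|w|_y$ for all $w$;
- (R2) $r\le h(y)$;
- (R3) $y$ has a site at every scale $s\in(0,r]$.

The *local feature size* $\operatorname{lfs}(z)$ is the supremum of all such $r$.

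A smaller ball with the same center is also resolved, and $\operatorname{lfs}(z)\le h(z)$.

**Lemma 3.1.** *If $|y-z|_z<\operatorname{lfs}(z)/2$, then $\operatorname{lfs}(y)$ is within a factor $3$ of $\operatorname{lfs}(z)$, and the norms at $y$ and $z$ are within a factor $1+|y-z|_z/\operatorname{lfs}(z)$.*

*Proof.* Take a resolved ball $B(z,r)$ with $r>2|y-z|_z$. The claim about norms follows from (R1) as $r\to\operatorname{lfs}(z)$. In particular the two norms are within a factor $3/2$. So $B(y,r/3)$ lies in $B(z,r)$ and inherits (R1)–(R3). Hence $\operatorname{lfs}(y)\ge\operatorname{lfs}(z)/3$.

If $\operatorname{lfs}(y)>3\operatorname{lfs}(z)$, then $|z-y|_y<\operatorname{lfs}(y)/2$. Exchanging $y$ and $z$ then gives a contradiction. ∎

**Lemma 3.2.** *There is a constant $\alpha>0$ for which the following holds. If $z$ lies in an element $K$ of a reference mesh, and $K$ has diameter $D$ in the norm at $z$, then $\operatorname{lfs}(z)=\Omega(D)$.*

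*Proof.* The reference elements containing a given point all have aspect ratio at most $A$ in the norm at that point. Each fills a solid angle $\Omega(1)$ there, so there are $O(1)$ of them. They are connected through common facets, so their diameters are comparable.

By (b), every element adjacent to $K$ therefore has diameter $\Theta(D)$ and aspect ratio $O(1)$ in the norm at $z$, and the norms at its points are comparable to that norm. All hat functions have gradient $O(1/D)$ on these elements. Some vertex $u$ has $\lambda_u(z)\ge1/(n+1)$, so the star of $u$ contains $B(z,c_0D)$ for a constant $c_0>0$.

Let $r=cD$ for a sufficiently small constant $c$. Then (R2) follows from (a). Applying (b) along the segment from $y$ to $y'$ bounds the ratio of the norms by $\exp(O(|y-y'|_z/D))$, which gives (R1).

For (R3), let $y\in B(z,r)$ and $s\le r$. Put $b_j=\beta^js/D$ for a small constant $\beta$. At most $n+1$ hat functions are nonzero at $y$. Hence one of the intervals $[b_{j+1},b_j)$, for $0\le j\le n+1$, contains none of their values. Let $\sigma$ be the face spanned by the vertices $u$ with $\lambda_u(y)\ge b_j$. It is nonempty because $b_0\le c<1/(n+1)$.

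Obtain $p\in\sigma$ from $y$ by deleting the other barycentric coordinates and renormalizing. Then $|p-y|_y=O(b_{j+1}D)$, and $\lambda_u(p)\ge b_j$ for each vertex $u$ of $\sigma$. Put $\rho=c_1b_jD$, with the constant $c_1\le1$ so small that these hat functions stay positive at $p+w$ whenever $|w|_y\le4\rho$. Such a point $p+w$ lies in the relative interior of a face containing $\sigma$, and so does the segment $(p,p+w]$. This proves (3).

Finally, choose $\beta$ so small that $|p-y|_y\le\rho/4$, and set $\alpha=c_1\beta^{n+1}$. ∎

### 3.3 Inserting sites

Let $\varepsilon>0$ be small and put $\ell(z)=\varepsilon\operatorname{lfs}(z)$. Hidden constants do not depend on $\varepsilon$, which is chosen last. By Lemma 3.1, for each constant $L$ and all small enough $\varepsilon$,

$$\text{on } B(z,L\ell(z)),\ \ell \text{ is within a factor } 3 \text{ of } \ell(z)\text{ and all norms agree up to a factor } 1+O(\varepsilon).\tag{4}$$

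A *probe* at $y$ returns the norm at $y$, the number $\operatorname{lfs}(y)$, and a site for $y$ at scale $\ell(y)$, together with the label of the site. For explicit polyhedral input with constant norm and size, the defining conditions are first-order formulas over the reals in a bounded number of variables. A probe can then be answered in polynomial time [BPR06].

We maintain a set of inserted sites. Each site $p$ remembers its probe point $y_p$, its radius $\rho_p$ and a weight $W_p\in[\rho_p^2/2,\rho_p^2]$. It *covers* the ball $B(y_p,\rho_p/4)$. We insert a site only for a probe point that is not yet covered.

Let $N(z)$ be the set of sites with $y_p\in B(z,100\ell(z))$. The *power* of $p$ at $x$, in the norm at $z$, is
$$\pi_p^z(x)=|x-p|_z^2-W_p .$$
When $z$ is fixed, we write $\ell$ for $\ell(z)$ and measure lengths in the norm at $z$ unless we say otherwise.

**Lemma 3.3.** *The sites of $N(z)$ have radii in $[\alpha\ell/3,3\ell]$, and there are at most $M=O(1)$ of them. If $x\in B(z,50\ell)$ is covered, then $\pi_p^z(x)\le-\Omega(\ell^2)$ for some $p\in N(z)$.*

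*Proof.* The bounds on the radii follow from (4). Each probe point was uncovered when its site was inserted, so the probe points of $N(z)$ are $\Omega(\ell)$ apart. A volume argument bounds their number.

Suppose $p$ covers $x$. Lemma 3.1, applied at $y_p$, gives $\ell(y_p)\le3\ell(x)\le9\ell$. Hence $p\in N(z)$. Since $|x-p|_{y_p}\le\rho_p/2$, we have $\pi^z_p(x)\le(1+O(\varepsilon))\rho_p^2/4-\rho_p^2/2\le-\rho_p^2/5$. ∎

Put $\delta=\alpha^22^{-M}/8$. A site is inserted as follows.

> **Insert**(uncovered point $y$):
>
> 1. Probe $y$, obtaining a site $q$ of radius $\rho$.
> 2. For each nonempty affinely independent set $S$ of earlier sites in $N(y)$, project $q$ orthogonally onto the affine hull of $S$, in the norm at $y$. Write the projection as $q'=\sum_{p\in S}\beta_pp$ with $\sum\beta_p=1$, and let $F(S)=-\sum_{p\in S}\beta_p\pi_p^y(q)$.
> 3. Choose $W_q\in[\rho^2/2,\rho^2]$ at distance at least $\delta\ell(y)^2$ from every $F(S)$.

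Step 3 is possible because the interval has length at least $\alpha^2\ell(y)^2/2$, and the excluded values have total length at most $\alpha^2\ell(y)^2/4$.

**Lemma 3.4.** *There is a constant $\gamma\in(0,1)$ with the following property. Suppose that distinct sites $q_0,\dots,q_k$ of $N(z)$ have powers $\pi^z$ at a point $x$ that are at most $\ell^2$ and differ by at most $\gamma\ell^2$. Then $k\le n$, and the sites span a $k$-simplex of volume $\Omega(\ell^k)$.*

*Proof.* All the sites lie within $\sqrt{10}\,\ell$ of $x$. Number them in order of insertion. We show by induction, for $1\le i\le\min(k,n+1)$, that $q_i$ is at distance at least $\delta\ell/200$ from the affine hull of $S=\{q_0,\dots,q_{i-1}\}$. These inequalities cannot hold up to $i=n+1$, so both claims follow.

Write $q=q_i$ and $y=y_q$. The probe points of these sites are within $10\ell\le30\ell(y)$ of each other, so $S\subset N(y)$. By induction, $S$ is affinely independent, and so it was considered when $q$ was inserted. The induction hypothesis also bounds $\sum|\beta_p|$ by a constant $\Lambda$ that depends only on $n$ and $\delta$.

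In the inner product at $y$, we have
$$\pi_q^y(x)-\sum_{p\in S}\beta_p\pi_p^y(x)=F(S)-W_q-2\langle q-q',\,x-q\rangle .$$
Indeed, both sides are affine in $x$ with the same gradient, and they agree at $x=q$.

By (4), the left side has absolute value at most $\Lambda(\gamma+O(\varepsilon))\ell^2$. This is at most $\delta\ell^2/18$ when $\gamma$ and $\varepsilon$ are small. But $|F(S)-W_q|\ge\delta\ell^2/9$ and $|x-q|_y\le4\ell$. Hence $|q-q'|_y\ge\delta\ell/144$, and (4) completes the induction. ∎

### 3.4 The base mesh

Once $B(z,100\ell(z))$ is covered, which takes at most $M$ insertions, the set $N(z)$ never changes again. For the analysis, we may therefore imagine that insertions continue until all of $\mathbb R^n$ is covered.

Recall the weighted Delaunay subdivision of a finite weighted point set [Ede01]. For each point $x$, take the convex hull of the sites of least power at $x$. These hulls form a face-to-face subdivision of the convex hull of all the sites. We call $x$ a *dual point* of its hull. We say that $K$ is *Delaunay at $z$* if $K$ contains $z$ and is an $n$-dimensional cell of this subdivision for the sites $N(z)$ and the norm at $z$.

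**Lemma 3.5.** *For every $z$, some cell is Delaunay at $z$. Every such cell is a simplex of diameter at most $6\ell$ and volume $\Omega(\ell^n)$, and it is Delaunay at each of its points.*

*Proof.* For $z'\in B(z,\ell)$, consider
$$G(x)=\min_{p\in N(z)}\pi_p^z(x)-|x-z'|^2 .$$
This is a minimum of affine functions with gradients $2(z'-p)$. So $x$ maximizes $G$ exactly when $z'$ lies in the convex hull of the sites of least power at $x$.

By Lemma 3.3, we have $G(z')\ge-9\ell^2$, and $G(x)<-|x-z'|^2$ on $B(z,50\ell)$. By concavity, $G$ attains its maximum, and every maximizer is within $3\ell$ of $z'$. Hence the subdivision covers $B(z,\ell)$, and some cell is Delaunay at $z$.

Let $K$ be any such cell. Its dual point $x$ is within $3\ell$ of $z$, so its sites have a common power at most $-\Omega(\ell^2)$ at $x$. In particular they lie within $3\ell$ of $x$. By Lemma 3.4, $K$ is a simplex of volume $\Omega(\ell^n)$, and every other site of $N(z)$ has power at $x$ greater by more than $\gamma\ell^2$.

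Now let $z'\in K$. By (4), passing to the norm at $z'$ changes the powers of these sites near $x$ by $O(\varepsilon)\ell^2$. Differences of powers are affine functions, and $K$ has bounded aspect ratio. So the vertices of $K$ have equal power $\pi^{z'}$ at a point $x'$ within $O(\varepsilon)\ell$ of $x$. This power is still negative, and still less than the power of every other site of $N(z)$.

The vertices of $K$ belong to $N(z')$. A site of $N(z')\setminus N(z)$ has radius at most $9\ell$ and is more than $90\ell$ from $x'$, so its power there is positive. Thus $K$ is Delaunay at $z'$. ∎

The base mesh consists of all simplices that are Delaunay at some point. By Lemma 3.5, they cover $\mathbb R^n$. Two of them that meet at $z$ are cells of one subdivision, so they meet in a common face. Those that meet $B(z,\ell)$ have their vertices in $N(z)$. Hence the base mesh is a locally finite triangulation.

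**Lemma 3.6.** *The base mesh conforms.*

*Proof.* Let $p_0,\dots,p_k$ be the vertices of a face, listed by nonincreasing radii $\rho_0,\dots,\rho_k$. They all have negative power at the dual point of an element containing the face. Hence $|p_i-p_j|<\rho_i+\rho_j\le2\rho_i$ for $j>i$. So the simplex $\sigma_i=p_ip_{i+1}\cdots p_k$ lies in the ball where (3) holds for $p_i$.

Each relatively interior point of $\sigma_i$ lies on an open segment from $p_i$ to a relatively interior point of $\sigma_{i+1}$. By (3), these two points have the same label. By induction, $\chi$ equals $\chi(p_k)$ on the whole relative interior of $\sigma_0$. ∎

### Section summary

The base elements containing $z$ conform, have diameter $\Theta(\ell(z))$, and have bounded aspect ratio. They are final as soon as $B(z,100\ell(z))$ is covered, whatever the order of insertion.

## 4 Advancing front meshing algorithm

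We now interleave the two constructions with the solver. Since $X$ is a union of label classes, the base elements inside $X$ triangulate it.

**Lemma 4.1.** *The base mesh of $X$ is $O(1)$-regular.*

*Proof.* By Lemma 3.5, an element containing $z$ has duration $\Theta(\mu(z)\ell(z))$, and its barycentric coordinates satisfy $|d\lambda(w)|=O(|w|_z/\ell(z))$. With (1), this bounds its Courant number. Taking $z$ to be a vertex shows that elements sharing that vertex have comparable durations. There are $O(1)$ of them by Lemma 3.3. ∎

The output will be the subdivision of Section 2, with the vertices ordered by time of insertion. A *predecessor* of a patch is a patch of smaller key that shares a facet with it.

To *explore* a point $z$, probe $z$ and insert sites until $B(z,L\ell(z))$ is covered. Then compute the nearby base elements, using one further probe at each nearby site. By the packing argument of Lemma 3.3, this takes $O(1)$ probes. Both constructions are local. So, for a large enough constant $L$, exploring $z$ determines every patch that contains $z$ and identifies its predecessors.

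> **Input:** The box $X$, the parameter $A$, and access to probes.
> **Output:** A causal conforming mesh of $X$.
>
> Repeat until $X$ is meshed:
>
> 1. Let $z$ be an earliest point in the closure of the unmeshed part of $X$.
> 2. Explore $z$, and call **Solve**$(P)$ for an unsolved patch $P$ containing $z$.
>
> **Solve**$(P)$:
>
> 1. Explore a point of $P$.
> 2. Call **Solve** on each predecessor of $P$ that is still unsolved.
> 3. Output $P$ and pass it to the solver.

*Proof of Theorem 2.* Keys decrease along the recursion, so the algorithm terminates. Each patch is output after its predecessors, so the output order is causal. Parts 1 and 3 follow from Lemmas 3.6 and 4.1 and Theorem 1.

An output element containing $z$ has diameter at most $6\ell(z)\le h(z)$ and volume $\Omega(\ell(z)^n)$. This proves part 2.

For part 4, let $K$ be a reference element, and let $D$ be its diameter in the norm at one of its points. All norms on $K$ are comparable. By Lemma 3.2, an output element that meets $K$ at a point $z$ has diameter $\Omega(\varepsilon D)$. Shrink it about $z$ until its diameter is $\Theta(\varepsilon D)$. The shrunken simplices have disjoint interiors and volume $\Omega((\varepsilon D)^n)$, and they lie in a ball of radius $O(D)$. Hence there are $O(\varepsilon^{-n})$ of them. This is a constant, since $\varepsilon$ depends only on $n$ and $A$.

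For part 5, there are at most two explorations per patch, which bounds the number of probes. Consider one iteration of the main loop, and put $s=t(z)$. Every point of $X$ earlier than $s$ is already meshed. By Lemma 2.2, the first patch has key $(a_0,v_0)$ with $a_0\le\tilde t(z)\le s$. So every patch visited in this iteration has a key $(a,v)$ with $a\le s$.

By Lemma 2.2 again, such a patch lies below time $s+O(\mu(v)\ell(v))$. Each probe $y$ made for it is within $O(\ell(v))$ of the patch. By (4),
$$t(y)\le s+O(\varepsilon)\,\mu(y)\operatorname{lfs}(y)<s+\mu(y)\operatorname{lfs}(y),$$
as required. ∎

## 5 Extensions

In this section, we extend Theorem 2 in two independent directions.

### 5.1 Curved boundaries

A *curved reference mesh* is the image of a locally finite triangulation of $\mathbb R^n$ under a homeomorphism $\Phi$ of $\mathbb R^n$ that is a $C^1$ diffeomorphism on each element. We require that the triangulation conform to $\chi\circ\Phi$ and that, for every element $K$ and all $y,y'\in K$,

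- (a′) in the norm at $\Phi(y)$, the simplex $D\Phi(y)K$ has aspect ratio at most $A$ and diameter at most $h(\Phi(y))$;
- (b′) the norms at $\Phi(y)$ and $\Phi(y')$ are within a factor $e^{A\,d_K(y,y')}$;
- (c′) $D\Phi(y')D\Phi(y)^{-1}-I$ has operator norm at most $A\,d_K(y,y')$ in the norm at $\Phi(y)$.

These are regularity conditions of the usual kind for curved finite elements.

We allow sites to be curved as well. In (R3), a site now comes with a map $\psi$ on $\{|w|_y\le4\rho\}$ such that $\psi(0)=p$ and $\psi(w)-w$ is $(s/r)$-Lipschitz in the norm at $y$. Condition (3) becomes $\chi(\psi(\theta w))=\chi(\psi(w))$. Taking $r=\operatorname{lfs}(y)/2$, a probe returns such a map with Lipschitz constant at most $2\varepsilon$. Lemmas 3.1, 3.3, 3.4 and 3.5 are unaffected. The next two lemmas replace Lemmas 3.2 and 3.6.

**Lemma 5.1.** *Lemma 3.2 holds for curved reference meshes, where $D$ is the diameter of $D\Phi(\Phi^{-1}z)K$.*

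*Proof.* The tangent cones of the curved elements at a point have disjoint interiors. With (a′)–(c′), the proof of Lemma 3.2 applies to the functions $\lambda_u\circ\Phi^{-1}$. It gives (R1), (R2), a face $\sigma$, a point $p=\Phi(p_0)$ with $p_0\in\sigma$, and a radius $\rho$. It remains to construct $\psi$.

Let $H$ be the one-sided derivative of $\Phi$ at $p_0$. It is linear on the tangent cone of each element containing $p_0$. Both $\Phi$ and $\Phi^{-1}$ are locally Lipschitz, so $H$, being the limit of rescalings of $\Phi$, is a bijection. Put $\psi(w)=\Phi(p_0+H^{-1}w)$.

For $|w|_y\le4\rho$, the displacement $H^{-1}w$ changes barycentric coordinates by $O(\rho/D)$. As before, the segment $(p_0,p_0+H^{-1}w]$ lies in one open face when $c_1$ is small. This gives the condition on labels. By (c′), $D\psi-I$ has norm $O(\rho/D)$ on each cone. This is at most $s/r$ when $r=cD$ and $c$ is small. ∎

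**Lemma 5.2.** *There is a homeomorphism $\Psi$ of $\mathbb R^n$ that fixes the base vertices, such that the base mesh conforms to $\chi\circ\Psi$ and $\Psi-\mathrm{id}$ is $O(\varepsilon)$-Lipschitz on every base element.*

*Proof.* Order the sites by nonincreasing radius, breaking ties consistently. We define $\Psi$ on faces by induction on dimension. Let $p$ be the first vertex of a face $\sigma$, and let $\sigma'$ be the opposite face. For $z=p+\theta(x-p)$ with $x\in\sigma'$ and $0\le\theta\le1$, set
$$\Psi(z)=\psi_p\big(\theta\,\psi_p^{-1}(\Psi(x))\big).$$
By induction, $|\Psi(x)-x|=O(\varepsilon)\ell$. As in Lemma 3.6, $\Psi(x)$ is then within $3\rho_p$ of $p$, where $\psi_p^{-1}$ exists by the contraction principle. The formula agrees with the earlier definitions on all proper faces of $\sigma$. The argument of Lemma 3.6 shows that $\chi\circ\Psi$ is constant on the relative interior of $\sigma$.

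The function $g(x)=\psi_p^{-1}(\Psi(x))-(x-p)$ is $O(\varepsilon)$-Lipschitz and has size $O(\varepsilon)\ell$. We have $\Psi(z)=\psi_p(z-p+\theta g(x))$. Since $\sigma$ has bounded aspect ratio, any two of its points satisfy
$$|\theta_1-\theta_2|=O(|z_1-z_2|/\ell),\qquad \theta_2|x_1-x_2|=O(|z_1-z_2|).$$
So $\theta g(x)$ is an $O(\varepsilon)$-Lipschitz function of $z$, and therefore so is $\Psi(z)-z$.

It follows that $\Psi-\mathrm{id}$ is $O(\varepsilon)$-Lipschitz and has size $O(\varepsilon)\ell(x)$ on every ball $B(x,\ell(x))$. By the contraction principle, $x$ has exactly one preimage in this ball. By Lemma 3.1, every preimage of $x$ lies in this ball. So $\Psi$ is a continuous bijection of $\mathbb R^n$, and hence a homeomorphism. ∎

**Theorem 3.** *If the input satisfies (1) and has a curved reference mesh, then Theorem 2 holds with curved elements. The output is the image under $\Psi$ of a triangulation with bounded aspect ratios, and part 4 holds for every curved reference mesh.*

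*Proof.* Apply Theorem 1 to the base mesh of $\Psi^{-1}(X)$, using the wider cones
$$\mathcal C'(z)=\{w\ne0:\mu(z)|w|_z\le4A\,t(w)\},$$
and output the images of the patches under $\Psi$. Parts 1–3 follow as before.

Let $f$ be a facet between two patches, with conormal $\xi$ pointing to the later one. Let $z\in f$ and $w\in\mathcal C(\Psi(z))$. For small $\eta>0$, we have $\Psi^{-1}(\Psi(z)+\eta w)-z=\eta w+O(\varepsilon)\eta|w|$. By (1) and (4), $\mathcal C'(z)$ contains a ball of radius $\Omega(\eta|w|)$ about this vector. So $\xi\circ\Psi^{-1}$, which is constant on $\Psi(f)$, increases at a positive rate along $w$. Thus every wave crosses the curved facet into the later patch.

Part 4 follows by applying $\Psi$ to the shrunken simplices in the proof of Theorem 2.

For part 5, $\Psi$ is defined locally and changes times by $O(\varepsilon)\mu\ell$. Lemma 2.2 leaves a margin $e_K=\Omega(\mu\ell)$, so the inequality $a_0\le s$ still holds. The rest of the argument is unchanged. ∎

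### 5.2 Adaptive refinement

We return to piecewise linear input and allow the solver to reject a patch after solving it, as in [ACE+04]. Suppose there is an unknown function $h'\le h$ such that a patch is rejected only if, at one of its points $z$, its diameter in the norm at $z$ exceeds $h'(z)$. Probes reveal nothing about $h'$.

**Theorem 4.** *Suppose a reference mesh for $h'$ has $N'$ elements in $X$. Then rejected patches can be refined so that $X$ is meshed with $O(N')$ calls to the solver, and no accepted patch is revisited. The patches are in causal order, conform to the labels, and have $O(1)$ elements of bounded aspect ratio. Hanging nodes occur only between different patches.*

*Proof.* Let a patch $P$ with key $(a,v)$ be rejected. Let $U$ be the vertex set of the star of $v$, and let $e=\min_{u\in U}\omega_u$. For $j\ge0$, cut $P$ by the grids of spacing $2^{-j}e$, and triangulate the cells as in Section 2.3. Group the $n$-dimensional cells by the integer vector
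$$\big(\lceil 2^j\varphi_u/e\rceil\big)_{u\in U}.$$
Call these groups *patches of level $j$*. The children of $P$ are the patches of level $0$. The children of a patch of level $j$ are the patches of level $j+1$ that it contains.

We replace each rejected patch by its children, in lexicographic order. Two children are separated by a level set of $\varphi_u$, where $u$ is the first coordinate in which their vectors differ. By Lemma 2.1, the order remains causal.

Consider two points of one patch of level $j$, and write $[\cdot]$ for the difference of a function between them. Then $|[\varphi_u]|\le2^{-j}e$ and $\kappa_u[\lambda_u]=[\tilde t]-[\varphi_u]$ for all $u\in U$. Since $\sum_{u\in U}[\lambda_u]=0$, the number $[\tilde t]$ is a weighted average of the $[\varphi_u]$. Hence $|[\lambda_u]|\le2^{1-j}e/\kappa_u\le2^{-j}$.

So the patch has diameter $O(\ell_j)$, where $\ell_j=2^{-j}\ell(v)$. By Lemma 2.4, its simplices have volume $\Omega(\ell_j^n)$. This bounds their aspect ratios, their number, and the number of children.

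It remains to count rejections. Let $\operatorname{lfs}'$ be the local feature size for $h'$. A rejected patch of level $j$ contains a point where $h'=O(\ell_j)$. By (R2), $\operatorname{lfs}'=O(\ell_j)$ throughout the patch. The same holds for $P$ itself, with $j=0$.

Spread one unit of mass uniformly over each rejected patch, with respect to the volume defined by the norms. A patch of level $j$ contributes density $O(\ell_j^{-n})$. Summing a geometric series over the levels, the total density at almost every $x$ is $O(\operatorname{lfs}'(x)^{-n})$. By Lemma 3.2, each reference element receives mass $O(1)$. Hence there are $O(N')$ rejections, and each creates $O(1)$ patches. A reference mesh for $h'$ is also one for $h$, so there are $O(N')$ original patches by Theorem 2. ∎

## 6 Conclusion and open problems

We have shown that a regular spacetime mesh can be made causal at constant cost, and that moving boundaries can be tracked with optimal size and bounded aspect ratio in every dimension. Three questions remain.

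**Constants.** Our constants are very large, especially in Section 3, and we have not implemented the algorithm. Theorem 1 seems closest to practice, since it can follow any mesh generator and a DG solver could use its convex cells without triangulating them. What is the best dependence on $\Gamma$?

**Narrow exterior gaps.** A reference mesh covers both sides of every boundary, so a narrow gap outside the physical domain counts as a small feature in Theorem 2. Theorem 1 has no such limitation. Can an advancing front algorithm compete with meshes of the physical domain alone?

**Choosing the norm.** Our bounds hold for each field of norms satisfying (1). Can the algorithm choose this field as it goes, and compete with the best anisotropic causal mesh?
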